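\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Blow-up for the 2D defocusing exponential NLS]{Blow-up for the two dimensional defocusing NLS with exponential nonlinearity outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct finite-time singularities for the defocusing equation
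\[iu_t+\Delta u=u(e^{4\pi|u|^2}-1)\]
in two dimensions. For every sufficiently large energy there is an arbitrarily small Dirichlet obstacle, smooth except at one point, and a solution with $C_c^\infty$ data that concentrates almost all of its energy at that point in finite time. Small-energy solutions on the same domain are globally regular. The obstacle refocuses the solution repeatedly into Moser-type peaks, and the nonlinear interactions at these peaks carry the energy to infinite frequency.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subseteq\R^2$ be open and connected. We study the Dirichlet problem
\begin{equation}\label{NLS}
iu_t+\Delta u=F(u):=u\,g(|u|^2),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
\end{equation}
where $g(s)=e^{4\pi s}-1$ or $g(s)=e^{4\pi s}-4\pi s-1$. Our arguments apply to both choices.

\begin{definition}
A \emph{strong solution} on an interval $I\ni0$ is a function $u\in C(I;H^1_0(\Omega))$ that solves \eqref{NLS} in distributions. It is \emph{regular} if it lies in $C(I;D(\Delta))\cap C^1(I;L^2)$, where $D(\Delta)$ is the domain of the Dirichlet Laplacian.
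\end{definition}

Regular solutions conserve mass and the energy
\[H(u)=\int_\Omega|\nabla u|^2+G(|u|^2)\,dx,\qquad G(s)=\int_0^sg\ge0.\]

\subsection{The Exponential NLS in $\R^2$}
Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM} called the problem subcritical, critical or supercritical according as $H<1$, $H=1$ or $H>1$. The threshold comes from the Moser--Trudinger inequality. On $\R^2$ they proved global well-posedness for $H\le1$, and the failure of uniform continuity of the flow above the threshold. For the second nonlinearity, scattering was proved in \cite{IMMN} when $H<1$ and in \cite{BIP} for radial data with $H=1$. Azzam \cite{Azzam} proved it for the first nonlinearity when $H<1$.

Instability of the flow leaves open whether supercritical energy can actually destroy a solution. For the corresponding wave equation in the plane it cannot, by a theorem of Struwe \cite{Struwe}.

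\subsection{Defocusing NLS on Domains}
On smooth planar domains the defocusing NLS is globally well-posed for the cubic nonlinearity \cite{BG} and for higher powers \cite{Anton}. For exponential nonlinearities on compact surfaces, with or without boundary, there is a probabilistic global theory \cite{LS}. Defocusing blow-up is known for supercritical powers in dimensions $d\ge5$ \cite{MRRS} and, recently, in dimensions three and four \cite{BCGS}. Those solutions focus a vanishing amount of energy, which is possible because the scaling is supercritical. For \eqref{NLS} this route is closed: by Lemma \ref{reg}, a definite amount of energy must reach infinite frequency.

\subsection{Main Results}
We show that this does happen. To our knowledge it is the first singularity for \eqref{NLS} on any planar domain.

\begin{theorem}\label{main}
There is $E_*<\infty$ with the following property. Let $E\ge E_*$ and $\eta>0$, and let $\Omega_\infty$ be $\R^2$ or a smooth bounded domain containing $0$. Then there exist a compact set $\mathcal K\subset\Omega_\infty\cap B(0,\eta)$, a time $T\in(0,\eta)$ and $u_0\in C_c^\infty(\Omega)$, where $\Omega=\Omega_\infty\setminus\mathcal K$, such that:
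\begin{enumerate}
\item $\Omega$ is connected, $\partial\Omega\setminus\{0\}$ is $C^\infty$, and $|H(u_0)-E|<\eta$.
\item Problem \eqref{NLS} has a unique strong solution on $[0,T)$, and it is regular.
\item For every $r>0$,
\[\liminf_{t\uparrow T}\int_{|x|<r}|\nabla u(t,x)|^2\,dx\ge E-\eta.\]
\end{enumerate}
Consequently $u$ does not extend to a strong solution on $[0,T]$, and $\|u(t)\|_\infty$ is unbounded as $t\uparrow T$. On the same domain, all regular solutions with energy below an absolute constant are global.
\end{theorem}

Thus no global theory for \eqref{NLS} can cover all energies and all planar domains. The obstacle depends on $E$ and has infinitely many components, which accumulate at $0$. We do not compute $E_*$, and we make no claim about the plane without an obstacle or about everywhere smooth domains.

The domain contains rectangular rooms of size $3^{-k}$ for all large $k$. At stage $k$, a wave whose energy is spread over about $k^{3/4}$ octaves visits the rooms of that size in turn. In each room it forms a peak at which $e^{4\pi|u|^2}$ is very large. Each visit moves a little energy to frequencies that fit in the next smaller rooms. The excess mass is left at a low frequency, where it costs almost no energy. Both the durations of the stages and the energy losses are summable.

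Section \ref{wp} gives the local theory. Section \ref{conc} shows that a peak can exert essentially any force allowed by the conservation laws. Section \ref{obst} builds a domain with prescribed linear dynamics. Section \ref{pert} removes the accumulation of errors by choosing the domain as a fixed point.

Several ideas come from elsewhere. Prescribing spectral data by coupling cavities along a graph goes back to Colin de Verdi\`ere \cite{CdV}; see \cite{BK} for rooms joined by windows. The small-aperture corrector in Lemma \ref{window} is classical. Executing a sequence of operations with an autonomous Hamiltonian is Feynman's clock \cite{Feynman}. Cascades through designed resonances appear in \cite{CKSTT}, and blow-up through a designed circuit in \cite{Tao}. Lemma \ref{reg} uses Strichartz estimates on short intervals as in \cite{BGT}.

\section{Preliminaries}
Functions in $H_0^1$ are extended by zero. The inequality of Adachi and Tanaka \cite{AT} implies
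\begin{equation}\label{AT}
\int_{\R^2}|f|^2e^{|f|^2}\,dx\lesssim\|f\|_2^2\qquad\text{whenever }\|\nabla f\|_2\le1.
\end{equation}

\subsection{Parameters}
We choose constants in the order $S,\ep,\gamma,\kappa,E_*,\ep_0,k_0$. Here $\ep$ and $\ep_0$ are small and the others are large; $k_0$ also depends on $E$, $\eta$ and $\Omega_\infty$. For $k\ge k_0-1$ put
\[D=2^{k^{3/4}},\quad h=\lfloor k^{3/4}\rfloor,\quad J=\lceil D^\gamma\rceil,\quad b_k=D^\kappa,\quad \theta_k=\arccos h^{-3/4},\quad\sigma=\theta_k/J.\]
We add the subscript $k$ when needed. Ratios of consecutive values of these quantities tend to $1$.

In the expression $D^C$ the exponent is always \emph{absolute}. Since $k_0$ is chosen last, a factor $D$ absorbs any constant. A quantity is \emph{polynomial} if it is bounded by a power of $D$ that may depend on $\gamma$ and $\kappa$. It is \emph{negligible} if it is $O(D^{-a})$ for every $a$. Polynomial quantities are $3^{o(k)}$.

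\subsection{Frequencies}
Let $\mathcal B_i$ be the set of pairs $n=(n_1,n_2)$ of odd integers in $[2^i,2^{i+1})$, not both divisible by $3$. Set
\[\cT_k=\bigcup_{h\le i<2h}\mathcal B_i,\qquad\cN_k=\cT_k\cup3\cT_{k+1}\cup\{(1,1)\},\qquad\cA_k=3^k(\cN_k\setminus\cT_k).\]
The sets $\cA_k$ are disjoint, and $3^k\cT_k\subset\cA_{k-1}$. At stage $k$ we call the indices in $\cT_k$ \emph{old} and the other indices in $\cN_k$ \emph{new}.

Let $o=o^{(k)}$ be the positive multiple of $|n|^{-2}1_{\cT_k}$ with $\sum|n|^2o_n^2=1$. Then $o_n\sim h^{-1/2}|n|^{-2}$ on $\cT_k$, $\sum o_n\sim h^{1/2}$, and $\sum o_n^2\lesssim4^{-h}$. Define $o'$, supported on the new indices, by $o'_{3n}=\frac13Y_ko_n^{(k+1)}$ and $o'_{(1,1)}=Y_k'$. The positive numbers $Y_k,Y_k'$ are determined by
\begin{equation}\label{match}
\sum|n|^2o_n'^2=1,\qquad\sum o_n'^2=\sum o_n^2.
\end{equation}
They exist because $\frac19\sum(o_n^{(k+1)})^2<\sum o_n^2$, and $Y_k^2=1-O(4^{-h})$. With $c_0=2^{-13/4}(1+\sqrt2)\pi^2$, put
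\[E_{k_0}=E/c_0,\qquad E_{k+1}=Y_k^2\sin^2\theta_k\,E_k.\]
Since $\sum h_k^{-3/2}<\infty$,
\begin{equation}\label{Ek}
\sup_k|c_0E_k-E|\to0\quad\text{as }k_0\to\infty.
\end{equation}

\subsection{The Slow Variable}
To each $p\in\cA_k$ we attach a variable $\beta\in[-1,1]\cap J_k^{-2}\Z$. We write $\int d\beta$ for $J_k^{-2}$ times the sum over this grid. Summing by parts twice gives, for $f$ supported in $[-1,1]$,
\begin{equation}\label{decay}
\Big|\int f(\beta)e^{i\beta s}\,d\beta\Big|\lesssim\|f\|_{C^{1,1}(\R)}\langle s\rangle^{-2},\qquad|s|\le\pi J_k^2.
\end{equation}
Fix an even smooth bump $\chi\ge0$ supported in $[-1,1]$, normalized on each grid by $\int\chi^2d\beta=1$.

At stage $k$, the index $n\in\cN_k$ carries the variable attached to $3^kn$. We write
\[[f]=\sum_{n\in\cN_k}\int f_n(\beta)\,d\beta,\qquad\|f\|=[|f|^2]^{1/2}.\]
Let $\nu_n=b_{k-1}/b_k$ for old $n$ and $\nu_n=1$ for new $n$. Finally, set
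\[\tau_n=\tfrac18(n_1^2-1,n_2^2-1)\in\Z^2,\qquad w=(1,\,16^{-h}\tau_n,\,\nu_n\beta)\in\R^4.\]
The vector $w$ is bounded. Its components correspond to four conservation laws.

\section{Well-Posedness on Domains}\label{wp}
Let $F_\Gamma(z)=z\min\{g(|z|^2),\Gamma\}$. This function is globally Lipschitz. By \cite[Theorem 3.3.1]{Caz}, the equation with $F_\Gamma$ has a unique global solution for $L^2$ data on any open set. The solution is regular for $u_0\in D(\Delta)$, and conserves mass and the truncated energy. In particular $\|\nabla u(t)\|_2^2\le H(u_0)$.

Domination of the heat kernel gives $D(\Delta)\subset L^\infty$. Hence \eqref{NLS} has a maximal regular solution for $u_0\in D(\Delta)$, which continues as long as it stays bounded.

Call $u\in L^\infty(I;H^1_0)$ \emph{tame} if $\|\nabla(u-v)\|_{L^\infty_tL^2_x}\le\ep_0$ for some $v\in L^\infty(I;H^1\cap L^\infty(\R^2))$. By compactness, strong solutions are tame on compact intervals.

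\begin{lemma}\label{uniq}
If $u$ is tame, then $F(u)\in L^\infty_tL^2_x$. A tame solution agrees with any regular solution that has the same data.
\end{lemma}
\begin{proof}
Work on a compact interval on which $u'$ is regular; for the first claim take $u'=0$. Let $\rho=(|u-v|-\|v\|_\infty-\|u'\|_\infty)_+$. Then $\rho\le|u-u'|$ and $\|\nabla\rho\|_2\le\ep_0$. Where $\rho\le1$, $u$ is bounded. Where $\rho>1$, both $|F(u)|^2$ and $|F(u)-F(u')||u-u'|$ are $\lesssim\rho^2e^{20\pi\rho^2}$. By \eqref{AT}, $F(u)\in L^\infty_tL^2_x$ and $\frac d{dt}\|u-u'\|_2^2\lesssim\|u-u'\|_2^2$.
\end{proof}

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Call $\Omega$ \emph{thick} if, for some $c>0$ and all $x\in\Omega$ with $d(x)\le1$, the component of $\R^2\setminus\Omega$ containing a nearest boundary point has diameter at least $c\,d(x)$.

\begin{lemma}\label{reg}
Let $\Omega$ be thick and $T^*<\infty$. A regular solution that is tame on $[0,T^*)$ continues past $T^*$. Here it suffices that $\ep_0$ be below an absolute constant.
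\end{lemma}
\begin{proof}
Cover $\Omega$ by Whitney discs $B$ of radii $r_B\sim\min\{1,d\}$ whose doubles lie in $\Omega$ and have bounded overlap. Let $\chi_B$ be a standard cutoff from $B$ to $2B$, and let $u_B(t)$ be the mean of $u$ with weight $\chi_B$. A function in $H^1_0$ vanishes on a continuum of diameter $\gtrsim r_B$ near $B$, unless $r_B\sim1$. So Poincar\'e's inequality gives $|u_B|\lesssim\|u\|_{H^1}$.

Put $z_B=\chi_B(u-u_B)$ and $e_B(t)^2=\int_{2B}|\nabla u|^2+|F(u)|^2$. Then $\sum_Be_B^2$ is bounded, and
\[\|\nabla z_B\|_2+r_B\|(i\partial_t+\Delta)z_B\|_2\lesssim e_B.\]
Let $N=2^i/r_B$ with $i\ge1$, and let $P_N$ be a Littlewood--Paley projection on $\R^2$. On an interval $I$ of length $\sim r_B/N$, start from a time at which $e_B$ is at most its average. The Euclidean Strichartz estimate gives $\|P_Nz_B\|_{L^4(I\times\R^2)}\lesssim N^{-1}|I|^{-1}\int_Ie_B$. By Bernstein's inequality,
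\[\int_I\|P_Nz_B\|_\infty^4\,dt\lesssim2^{-i}\int_Ie_B^4\,dt.\]
Hence $Z^4:=\sum_{B,i}2^{i/2}\|P_{2^i/r_B}z_B\|_\infty^4$ is integrable on $[0,T^*)$.

For the frequencies below $2^m/r_B$ write $u=v+(u-v)$. This yields $\|u\|_\infty\le C+C_0\ep_0\sqrt m+C2^{-m/8}Z$ with $C_0$ absolute. Taking $m\sim\log(2+Z)$, we get $e^{5\pi\|u\|_\infty^2}\lesssim2+Z$. Gronwall's inequality for difference quotients in time now bounds $\|u_t\|_2$. The equation then bounds $\|\Delta u\|_2$, and so $\|u\|_\infty$.
\end{proof}

\section{Concentration of the Nonlinearity}\label{conc}
Implicit constants in this section may depend on $S$, but not on later parameters. Let $X=(\vartheta,y)\in(\R/2\pi\Z)^2\times[-\frac\pi2,\frac\pi2]^2$. We put the probability measure on the torus and the measure $\frac4{\pi^2}dy$ on the square. Define
\[\psi_n(X)=e^{-i\tau_n\cdot\vartheta}\cos(n_1y_1)\cos(n_2y_2),\qquad|X|_i=4^i|\vartheta|+2^i|y|,\qquad|X|=|X|_{2h}.\]

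\begin{lemma}\label{weyl}
For large $i$ and $|z|\le1$, the average of $1-\Re z\psi_n(X)$ over $n\in\mathcal B_i$ is $\gtrsim\min\{1,|X|_i^2\}$.
\end{lemma}
\begin{proof}
The summands are nonnegative. By symmetry it suffices to fix $n_2\notin3\Z$, average over $n_1=2l+1$ with $P\le l<2P$, $P=2^{i-1}$, and bound the result below in terms of $y_1$ and $\vartheta_1$.

The average is at least half that of $\sin^2(n_1y_1)$, which is $\gtrsim\min\{1,P^2y_1^2\}$.

It is also at least $\delta=1-|\operatorname{avg}f|$ for one of the functions $f(l)=e^{-i\vartheta_1l(l+1)/2\pm in_1y_1}$. This $f$ is within $\sqrt{2\delta}$ of a unimodular constant in mean square. Averaging the identity
\[f(l)\overline{f(l+a)f(l+a')}f(l+a+a')=e^{-i\vartheta_1aa'}\]
over $P\le l<3P/2$ gives $|e^{i\vartheta_1aa'}-1|\lesssim\sqrt\delta$ for all $a,a'\le P/4$. Letting $aa'$ run through powers of two, we obtain $\min\{1,P^2|\vartheta_1|\}\lesssim\sqrt\delta$.
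\end{proof}

Fix $\theta\in[0,\theta_k]$. For $n\ne(1,1)$ put
\[m_n^0(\beta)=|n|^2\big(\cos\theta\,o_n^2+\sin^2\theta\,o_n'^2\big)\chi(\beta)^2,\]
and put $m^0_{(1,1)}=0$. Each old block has weight $\sim\cos\theta/h$, and each new block has weight $\sim\sin^2\theta/h$. Let $\mathbb K_k$ be the set of families $K=(K_n)_{n\in\cN_k}$ with $\|K_n-1\|_{C^{1,1}[-1,1]}\le\ep$.

\begin{proposition}\label{kick}
Let $[|m-m^0|]\le h^{-2}$ and $K\in\mathbb K_k$. There is a unique $\Lambda\in\R^4$ such that $\zeta=m(1+i\Lambda\cdot w)/\bar K$ satisfies $\Im[w\zeta]=0$, and $|\Lambda|\le C\ep$ with $C$ absolute. For $|s|\le S$ let
\[V(X,s)=[\zeta\,\psi_n(X)e^{-i\nu_n\beta s}].\]
Define $A>0$ and $K'$ by
\begin{equation}\label{AK}
A\iint|F(AV)|\,dX\,ds=b_k\sigma E_k,\qquad K'_n(\beta)=\frac{\iint F(AV)\bar\psi_ne^{i\nu_n\beta s}\,dX\,ds}{\iint|F(AV)|\,dX\,ds}.
\end{equation}
Then $\Lambda,A,K'$ depend continuously on $(m,K)$, and:
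\begin{enumerate}
\item $A\sim\sqrt{\kappa h}$ with absolute constants, and $e^{4\pi A^2\|V\|_\infty^2}\le D^Cb_k\sigma$.
\item $K'\in\mathbb K_k$.
\item If $K'=K$ and $\Im[wm]=0$, then $|\Lambda|\le\sigma^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The condition on $\Lambda$ is the system $[ww^t\Re(m/\bar K)]\Lambda=-\Im[wm/\bar K]$. Multiply its two middle rows by $h$. Up to $O(\ep)$, the matrix becomes bounded and block triangular, with uniformly positive diagonal blocks of sizes $1,2,1$. The right side is $O(\ep)$. This gives $\Lambda$. In particular $V(0):=V(0,0)=[\zeta]$ is real and lies in $[\frac12,2]$.

\emph{The shape of $V$.} Let $\mathcal P$ be the finite set of $X$ with $\vartheta\in\frac{2\pi}9\Z^2$ and $y\in\frac\pi3\Z^2$. Given $X$, let $P\in\mathcal P$ be nearest to it and let $X'=X-P$. Since $\tau_{3n}=9\tau_n+(1,1)$, we have $\psi_{3n}(X)=z_P\psi_{3n}(X')$ with $z_P$ unimodular and independent of $n$. Put
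\[\cL=s^2+h^{-1}\big(\cos\theta\,\log(1+|X|^2)+\log(1+|X'|^2)\big)\lesssim1.\]
We claim that
\begin{equation}\label{shape}
V(0)^2-|V(X,s)|^2\sim\cL.
\end{equation}
Write $V_f$ for the sum with $f$ in place of $\zeta$. Apply Lemma \ref{weyl} to each block, at the point $X$ for old blocks and at $(9\vartheta',3y')$ for new ones. Use also $|\int\chi^2e^{-i\nu_n\beta s}d\beta|\le1-cs^2$. Since $\sum_{h\le i<2h}\min\{1,|X|_i^2\}\sim\log(1+|X|^2)$, we obtain $V_{m^0}(0)-|V_{m^0}|\gtrsim\cL$.

Now let $f$ satisfy $\Im[wf]=0$ and $|f|\le m^0+r$, where $r\ge0$ and $[r]\le h^{-1}$. Then
\begin{equation}\label{expand}
\bar z_PV_f(X,s)=V_f(0)+iY+O(\cL),\qquad Y\in\R,\quad Y^2\lesssim\cL.
\end{equation}
To see this, first replace $\bar z_P\psi_n(X)$ by $\psi_n(X')$. If $P=0$ nothing changes. Otherwise the cost is $O(\cos\theta+h^{-1})=O(\cL)$. If $|X'|\le1$, expand in $(X',s)$. The linear term is purely imaginary because $\Im[wf]=0$, and it is $O(|X'|/h+|s|)$. The remainder is $O(|X'|^2/h+s^2)$. If $|X'|>1$, replace $\psi_n(X')$ by $1$ at a cost $O(h^{-1}\log(1+|X'|^2))$ and expand in $s$ alone.

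By \eqref{expand}, $\Re V_f\overline{V_{f'}}=V_f(0)V_{f'}(0)+O(\cL)$ for any two such families. Since $\zeta=m^0+C\ep f$ with $f$ of this kind, \eqref{shape} follows for small $\ep$.

\emph{Proof of \textup{(1)}.} The left side of the equation for $A$ increases strictly from $0$ to $\infty$. For $A\ge1$, by \eqref{shape} and integration over $|X|+|s|\le1/A$, it lies between $cD^{-12}A^{-3}$ and $CA^2$ times $e^{4\pi A^2V(0)^2}$. Hence $4\pi A^2V(0)^2=\log(b_k\sigma)+O(\log D)$. This proves (1) when $\kappa\gg\gamma$.

\emph{Proof of \textup{(2)}.} Let $\pi$ be the probability measure proportional to $|F(AV)|\,dX\,ds$. Its density is at most a constant times its value at the origin times
\[e^{-c\kappa hs^2}(1+|X'|^2)^{-c\kappa}(1+|X|^2)^{-c\kappa\cos\theta}.\]
It is comparable to that value on $|X|\le\kappa^{-1/2}$, $|s|\le(\kappa h)^{-1/2}$. If $P\ne0$, the last factor is at most $e^{-ch^{1/4}}$. Therefore $\int\min\{1,|X|+|s|\}\,d\pi\lesssim\kappa^{-1/2}$. Now
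\[K_n'=\int\frac V{|V|}\,\bar\psi_ne^{i\nu_n\beta s}\,d\pi,\]
and the integrand is $1+O(\min\{1,|X|+|s|\})$. Derivatives in $\beta$ produce factors of $s$. So $\|K_n'-1\|_{C^2}\lesssim\kappa^{-1/2}$, which proves (2) for large $\kappa$.

\emph{Proof of \textup{(3)}.} The quantity $[\zeta\bar K']=\int|V|\,d\pi$ is real. The other components of $\Im[w\zeta\bar K']$ are $16^{-h}\int\nabla_\vartheta|V|\,d\pi$ and $\int\partial_s|V|\,d\pi$. These integrands are exact derivatives. The first integral vanishes, and the second is $O(D^{C-c\kappa})$ by \eqref{shape} at $s=\pm S$. Under the hypotheses of (3), $\Im[w\zeta\bar K']=[ww^t\Re m]\Lambda$, and this matrix is at least $c/h$.
\end{proof}

\section{Construction of the Obstacle}\label{obst}
\subsection{The Layout}
A \emph{tile} of level $k$ is a rectangle of width $\pi3^{-k}$ and height $2^{-1/4}\pi3^{-k}$. Its Dirichlet eigenvalues are $\omega_p=p_1^2+\sqrt2p_2^2$, $p\in3^k\mathbb N^2$, and they are simple. The domain consists of disjoint open rectangles, called \emph{cells}, joined by small open segments in shared horizontal sides, called \emph{windows}.

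We first describe \emph{network $k$}, for $k\ge k_0-1$, measuring lengths in tiles of level $k$. Let $\ell$ be the least power of two above $100J_{k+1}^4$. A \emph{bar} has width $\ell+1$ and height $3$. Bar $(r,c)$ lies in the $r$th horizontal layer, counted downward, and is centered at abscissa $c\ell$. For a polynomial integer $M$ we use:
\begin{itemize}
\item \emph{black} bars $(2i,2j)$ for $0\le i\le M+1$, $0\le j\le M$, omitting those with $i=j$ or $(i,j)=(M+1,0)$;
\item \emph{white} bars $(2i+1,2j+1)$ for $0\le i\le M$, $0\le j<M$;
\item one \emph{port} for each $1\le j\le M$, either the top bar $(-1,2j+1)$ or the bottom bar $(2M+3,2j+1)$.
\end{itemize}
Black and white bars that touch share one tile width, and we open a window at its center. Port $j$ is joined in the same way to the adjacent black bar of column $j$, and to no other bar.

The middle of each bar faces a gap of height $3$ in one of the layers $0,\dots,2M+2$. There we attach \emph{leaves}, each by one window at the midpoint of its side, at distinct even abscissas. Each bar gets two leaves of size $\frac1{m_1}\times\frac1{m_2}$ for every $m$ with $m_1$ odd and $m_1,m_2\le3J_{k+1}^2$.

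Each port carries at most one \emph{terminal}. This is a tile, attached by a window at the midpoint of its side, at the center of the port. There are three kinds:
\begin{itemize}
\item $J_k$ \emph{rooms} of level $k$ stand on top ports (none if $k=k_0-1$);
\item $J_{k+1}$ rooms of level $k+1$ hang from every second one of $2J_{k+1}$ consecutive bottom ports;
\item $2(2J_k^2+1)\lceil D_k\rceil$ \emph{stores} of level $k$ hang beneath further top ports.
\end{itemize}
The spacing of the rooms of level $k+1$ is a multiple of the spacing of the ports of network $k+1$. So that network can be placed underneath, with these same rooms standing on its top ports. Each room thus joins two consecutive networks.

The stack accumulates at one point, which we take to be $0$, and its diameter tends to $0$ as $k_0\to\infty$. Enclose it in a small closed rectangle whose top side contains the tops of the first network. Open one window from an unused port to the outside. Let $\tilde\Omega$ be the union of the cells, the windows, and the part of $\Omega_\infty$ outside this rectangle.

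It remains to fix the window sizes and to adjust some heights. For a window of half-width $\varrho$, and a cell $C$ of nominal area $|C|$, put
\[\mathsf s_W=\sqrt2\pi\varrho^2,\qquad\mathsf d_C=\sqrt2|C|\big((\text{nominal height}/\text{actual height})^2-1\big).\]
In network $k$ let $\mu=2^{-k^{7/8}}$, which is negligible, and $\mathsf s=81^{-k}\mu^{-2}$. Windows to terminals have $\mathsf s_W=\mu\mathsf s$, and all others have $\mathsf s_W=\mathsf s$. Bars have $\mathsf d_C=0$. For a terminal, $\mathsf d_C$ is the sum of $\mathsf s_W$ over its one or two windows. The heights of the leaves are the only free parameters, subject to $0\le\mathsf d_C\le2\mathsf s$.

For a terminal $C$ let $\varphi_{C,p}$ be its real $L^2$-normalized modes. If $C$ has level $k$, we call $p=3^kn$ \emph{resolved} when $n_1,n_2\le J_k^2$. In \emph{level-$k$ units}, $L^2$ norms and coefficients are multiplied by $2|\text{tile}|^{-1/2}$. For odd $n_1,n_2$ we choose the sign on a room so that, in centered coordinates $y\in[-\frac\pi2,\frac\pi2]^2$, the mode is a positive multiple of $\cos(n_1y_1)\cos(n_2y_2)$. In level-$k$ units this product has norm $1$, up to a negligible error.

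\begin{lemma}\label{cell}
Let $C$ be a cell of level $k$, and let $R\in H^1(C)$ vanish on $\partial C$ outside the windows. Use level-$k$ units. Then $\|R\|_{L^2(C)}\lesssim\|\nabla R\|$, where $\|\nabla R\|^2=\int_C|\nabla R|^2dx$. If $\|\nabla R\|\le2\ep_0$, then for bounded $v$,
\begin{equation}\label{lip}
\|F(v+R)-F(v)\|_{L^2(C)}\lesssim_\kappa e^{4\pi(1+1/\kappa)\|v\|_\infty^2}\|R\|_{L^2(C)}.
\end{equation}
The same holds for $F_\Gamma$, uniformly in $\Gamma$. If $C$ is a terminal, the component of $R$ orthogonal to the resolved modes has norm $\lesssim J^{-2}\|\nabla R\|$.
\end{lemma}
\begin{proof}
Cut $C$ into rectangles of bounded aspect ratio, each having a side on at least half of which $R$ vanishes. Poincar\'e's inequality holds on each. By reflection and a cutoff, $R$ extends from each piece to $\R^2$ with comparable $L^2$ and $\dot H^1$ norms. Now \eqref{lip} follows from \eqref{AT} and the pointwise bound
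\[|F(v+R)-F(v)|\le C_\kappa|R|\,e^{4\pi(1+1/\kappa)|v|^2+C_\kappa|R|^2}.\]
For the last claim, cut $R$ off within distance $2\varrho$ of each window center. This gives an element of $H^1_0(C)$ with comparable gradient, at a negligible cost in $L^2$.
\end{proof}

\subsection{Quasimodes}
Fix a frequency $\omega=\omega_p$ with $3^{-k}p$ polynomial. Call a cell \emph{resonant} if $\omega$ is an eigenvalue of its nominal rectangle. Let $\phi_C$ be the corresponding eigenfunction, transported to the actual cell and normalized by $\|\phi_C\|_\infty=1$. Its eigenvalue is $\omega+p_2^2\mathsf d_C/|C|$.

\begin{lemma}\label{window}
Let $\Phi=\sum x_C\phi_C$, summed over resonant cells of networks $k-1$ and $k$ and their terminals, with polynomial coefficients. Assume $\Phi=0$ on the unused port. There is $\Psi\in W^{1,3}_0(\tilde\Omega)$, supported in the cells where $\Phi\ne0$ and their neighbors, with the following properties in level-$k$ units. The norm $\|\Psi-\Phi\|_2$ is negligible, and
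\[(-\Delta-\omega)\Psi=\sum_{C\text{ resonant}}\gamma_C\phi_C+\mathrm{err},\]
where $|\langle u,\mathrm{err}\rangle|\le(\text{negligible})\cdot(\int|\nabla u|^2dx)^{1/2}$ for $u\in H_0^1(\tilde\Omega)$. The coefficients are
\begin{equation}\label{gam}
|C|\gamma_C=p_2^2\mathsf d_Cx_C-\pi\sum_{W\subset\partial C}\varrho_W^2\,g_W(0)\,\partial_{\mathbf n}\phi_C(0).
\end{equation}
Here $0$ is the center of $W$, $\partial_{\mathbf n}$ is the inward normal derivative, and $g_W$ is the sum of the inward normal derivatives of $\Phi$ from the two sides. Normal derivatives may be evaluated in the nominal cells. The $W^{1,3}$ norm of $\Psi$ is bounded uniformly in the heights of the leaves.
\end{lemma}
\begin{proof}
Dilate by $3^k$, and let $\lesssim$ absorb factors $3^{o(k)}$ in this proof. Then $\varrho\sim\delta:=3^{-k}$, and the heights are perturbed by $\lesssim\delta^2$. Nominal eigenvalues have the form $a+\sqrt2a'$, with $a,a'$ rational of polynomial denominator. They are therefore simple, and those different from $\omega$ are at distance $\gtrsim1$ from it.

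On a window $\{|x_1|<\varrho,\ x_2=0\}$ put
\[f_W=\sqrt{\varrho^2-x_1^2}\,\big(\tfrac12g_W(0)+\tfrac14g_W'(0)x_1\big).\]
With $z=x_1+i|x_2|$, its harmonic extension to both sides is the corresponding combination of
\[\Re\sqrt{\varrho^2-z^2}-|x_2|\qquad\text{and}\qquad\Re\big(z\sqrt{\varrho^2-z^2}\big)-2x_1|x_2|.\]
This extension vanishes on the adjoining wall, is $\lesssim\delta^2/(\delta+|x|)$, and has gradient in $L^3$. The sum of its two inward normal derivatives on the window is $-g_W(0)-g_W'(0)x_1$. Cut it off radially at an inverse polynomial radius, and let $\psi_1$ be the sum over all windows. Within each cell, $\|(\Delta+\omega)\psi_1\|_2\lesssim\delta^2$.

By eigenfunction expansion there is $\psi_2\in H^2\cap H^1_0(C)$, of norm $\lesssim\delta^2$, such that $(-\Delta-\omega)(\psi_1+\psi_2)$ is a multiple of $\phi_C$ in resonant cells and is zero in the others. Pair this with $\phi_C$ and apply Green's formula. Since $\int f_W=\frac\pi4\varrho^2g_W(0)$ and $\|\phi_C\|_2^2=|C|/4$ up to $\delta^2$, the multiple is the window term of \eqref{gam}, up to $\delta^3$.

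Let $\Psi=\Phi+\psi_1+\psi_2$. The remaining jump of the normal derivative across a window has $L^2$ norm $\lesssim\delta^2$. By scaling, $\|u\|_{L^2(W)}\lesssim\delta^{1/2}\|\nabla u\|_2$, because $u$ vanishes on the adjoining wall. The total error is $\lesssim\delta^{5/2}$. Undoing the dilation multiplies it by $\delta^{-2}$.
\end{proof}

\begin{proposition}\label{design}
For each $k$ and $p\in\cA_k$, let $B_p$ be a real symmetric matrix of norm at most $b_k$, indexed by those terminals of network $k$ that have $p$ as a mode. Extend it by zero to all other terminals, and let $B_p=0$ for all other $p$. There are a fixed open set $\Omega^0$ and uniformly bi-Lipschitz maps $\mathsf T_B$, continuous in $B$, such that $\Omega=\mathsf T_B(\Omega^0)$ is thick, has the form required in Theorem \ref{main}, and has the following property.

For each terminal $C$ of level $k$ and each resolved $p$, there is $\Psi\in H_0^1(\Omega)$, supported in cells of levels $k-1,k,k+1$, with $\|\Psi-\varphi_{C,p}\|_2$ negligible and
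\begin{equation}\label{quasi}
(-\Delta-\omega_p)\Psi=\sum_{C'}B_p(C',C)\varphi_{C',p}+\mathrm{err}.
\end{equation}
The error is as in Lemma \ref{window}. If $p_1$ is even, $\omega_p$ is to be replaced by the actual eigenvalue of $\varphi_{C,p}$.
\end{proposition}
\begin{proof}
If $p_1$ is even, take $\Phi=\varphi_{C,p}$; then $g_W(0)=0$ at its windows. So let $p=3^kn$ with $n_1$ odd and $n_1,n_2\le3J_{k+1}^2$, and consider network $k$. Take the $\phi_C$ to be the restrictions of the single function $\cos(p_1x_1)\sin(2^{1/4}p_2x_2)$ to the nominal cells. All windows are centered at extrema of the cosine. Formula \eqref{gam} becomes
\begin{equation}\label{spring}
|C|\gamma_C=p_2^2\Big(\mathsf d_Cx_C+\sum_{C'\text{ joined to }C}\mathsf s_W(x_{C'}-x_C)\Big),
\end{equation}
with $x_{C'}=0$ for nonresonant $C'$. All bars are resonant. A leaf of type $m$ is resonant exactly when $m_1\mid n_1$ and $m_2\mid n_2$, which we write as $m\mid n$.

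\emph{Step 1: the leaves.} Give a leaf $\mathsf d=\mathsf s(1-1/\mathsf k)$ with $|\mathsf k|\ge1$. When it is resonant, give it $\mathsf k$ times the amplitude of its bar. Then $\gamma=0$ on the leaf. The two values $\mathsf k=\pm(1+\max\{\pm\mathsf k_m,0\})$ have any prescribed sum $\mathsf k_m$. By M\"obius inversion, $\sum_{m\mid n}\mathsf k_m$ can be any function of $n$, with polynomial bounds. So the equation $\gamma_C=0$ on a bar becomes
\begin{equation}\label{bar}
\sum_{\text{bars }C'\text{ joined to }C}x_{C'}+d_C(n)x_C+\mu\,x_{\text{terminal}}=0,
\end{equation}
where we may choose $d_C(n)$ freely. The last term occurs only for ports.

\emph{Step 2: the bars.} Let $\mathsf G$ be a real symmetric $M\times M$ matrix. We choose $d_C$ so that, for all terminal amplitudes $(\xi_j)$, equations \eqref{bar} have a solution in which port $j$ has amplitude $\mu(\mathsf G\xi)_j$.

Let $\varsigma_j=(-1)^{i+j}$, where $(2i,2j)$ is the black bar joined to port $j$. Put $\xi'_j=\varsigma_j\xi_j$, $\xi'_0=\xi'_{M+1}=0$, and $\mathsf G'_{ij}=\varsigma_i\varsigma_j\mathsf G_{ij}$. Take $d=0$ on white bars and ports. On the black bar $(2i,2j)$ take
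\[x_{ij}=-\mu(-1)^{i+j}(\xi'_j-\xi'_i),\qquad d_{ij}=\begin{cases}\sum_l\mathsf G'_{lj},&i=0,\\-\mathsf G'_{ij},&1\le i<j,\\0,&i>j.\end{cases}\]
This $x_{ij}$ vanishes at the omitted positions. It satisfies the equations on white bars and ports.

Let $\mathsf F_{ij}=d_{ij}(\xi'_j-\xi_i')$, with $(\mathsf G'\xi')_j$ subtracted at the bar joined to port $j$. The black equations say that the mixed second difference of the white amplitudes, taken with alternating signs and extended by zero, equals $\mu\mathsf F$. They impose nothing at omitted positions. By summation, they are solvable provided $\mathsf F$ can be completed there to an array with zero row and column sums.

For $1\le j\le M$, the sum of column $j$ minus the sum of row $j$ is
\[\sum_l\mathsf G'_{lj}\xi_j'-\sum_{l\ne j}\mathsf G'_{lj}(\xi_j'-\xi_l')-(\mathsf G'\xi')_j=0.\]
So the entry $(j,j)$ cancels both sums. The entries $(M+1,0)$ and $(0,0)$ cancel rows $M+1$ and $0$. Column $0$ then sums to zero automatically. All amplitudes on bars and leaves are at most $\mu|\xi|$ times a polynomial quantity.

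\emph{Step 3: the terminals.} By \eqref{spring} and the choice of $\mathsf d_C$, network $k$ contributes $81^{-k}p_2^2(\mathsf G\xi)_C$ to $|C|\gamma_C$ on a terminal. Take
\[\mathsf G_{CC'}=\pm81^kp_2^{-2}\sqrt{|C||C'|}\,B_p(C,C')\quad\text{if }p\in\cA_k,\]
with the signs relating $\phi_C,\phi_{C'}$ to $\varphi_{C,p},\varphi_{C',p}$. Take $\mathsf G=0$ if $p\notin\cA_k$, and use zero rows for ports without a resonant terminal. Starting from $\varphi_{C,p}$, solve Step 2 in the one or two networks adjacent to $C$, with amplitude zero on all other terminals. Lemma \ref{window} gives \eqref{quasi} in $\tilde\Omega$.

\emph{Step 4: smoothing.} The heights of the leaves depend continuously on $B$. We realize them by maps $\mathsf T_B$ that stretch each leaf near its far end, are smooth off $0$, and fix the terminals.

By Hardy's inequality in $L^3$, we may cut the quasimodes off near $\partial\tilde\Omega$ with an arbitrarily small error in $H^1$, uniformly in $B$ at each level. So we may replace the reference set $\tilde\Omega$ by any open subset that contains a sufficiently large compact part of each level. Take a connected such subset $\Omega^0$, with boundary smooth off $0$, that agrees with $\Omega_\infty$ outside a small disc. A component of a regular superlevel set of a locally finite sum of cutoffs will do. Add to it any components of its complement that lie inside $\tilde\Omega$.

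Every component of $\R^2\setminus\Omega$ now contains a component of $\R^2\setminus\tilde\Omega$. Those touching level $k$ have diameter $\gtrsim3^{-k}$, while $d(x)\lesssim3^{-k}$ at that level. Hence $\Omega$ is thick.
\end{proof}

\section{Perturbation Theory}\label{pert}
\subsection{The Clock}
Put $T_{k_0}=0$ and $T_{k+1}=T_k+2SJ_k/b_k$. Then $T=\lim T_k$ is finite and tends to $0$ as $k_0\to\infty$. Stage $k$ is the interval $[T_k,T_{k+1}]$. Divide it into $J_k$ equal intervals $I_j$, $0\le j<J_k$. Assign to $I_j$ one room $R=R_{k,j}$ of level $k$, called \emph{active} during $I_j$, and let $t_R$ be the midpoint of $I_j$.

Each room of level $k$ receives a parameter $e_R=(e_{R,n})_{n\in\cN_k}$ in the set $\mathbb E_k$ defined by
\[\operatorname{supp}e_{R,n}\subset[-1,1],\qquad\|e_{R,n}\|_{C^{1,1}(\R)}\le C_1\sqrt{\kappa/E}.\]
Here $C_1$ is a large absolute constant. We also write $e_{R,p}$ for $e_{R,n}$ when $p=3^kn$.

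Let $p\in\cA_k$ and $b=b_k$. On $\mathcal H=L^2(d\beta)\oplus L^2(d\beta)$ use the conjugation $(x,x')\mapsto(\bar x',\bar x)$, which commutes with multiplication by $\beta$. For the rooms of network $k$ having $p$ as a mode, the vectors
\[\mathbf e_R=\big(e^{-ib\beta t_R}e_{R,p},\ e^{ib\beta t_R}\bar e_{R,p}\big)\]
are real for this conjugation. By \eqref{decay} and Schur's test, $\Pi=\sum_R\mathbf e_R\otimes\mathbf e_R\le\frac12$ when $E_*\gg\kappa$.

Define a real isometry $U_p$ from $\mathcal H$ to terminal amplitudes as follows. The $R$th coordinate of $U_px$ is $\langle x,\mathbf e_R\rangle$. The stores carry $\lceil D\rceil$ copies of $\lceil D\rceil^{-1/2}(1-\Pi)^{1/2}x$, written in a fixed real orthonormal basis. Set
\[B_p=U_p\,b\beta\,U_p^*,\]
and let $\Omega$ be the domain given by Proposition \ref{design}.

For a function $u$, let $\xi_p$ and $f_p$ be the vectors with entries $e^{i\omega_pt}\langle u,\varphi_{C,p}\rangle$ and $e^{i\omega_pt}\langle F(u),\varphi_{C,p}\rangle$. For $p\in\cA_k$ we restrict them to network $k$ and write
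\[e^{ib\beta t}U_p^*\xi_p=(a_p,a_p^-),\qquad q_p=\xi_p-U_p(e^{-ib\beta t}a_p,0).\]
Thus in a room
\begin{equation}\label{room}
\xi_{R,p}=\int e^{-ib\beta(t-t_R)}a_p\bar e_{R,p}\,d\beta+q_{R,p}.
\end{equation}
During stage $k$ we use level-$k$ units and index $a$ and $q$ by $n\in\cN_k$, where $p=3^kn$.

\subsection{Choice of the Parameters}
At stage $k$ we want $a$ to follow the path
\[\alpha_n(\theta)=\sqrt{E_k}\,(\cos\theta\,o_n+\sin\theta\,o_n')e^{-i\Theta_n(\theta)}\chi(\beta),\qquad0\le\theta\le\theta_k.\]
Here $\Theta_n'=|n|^2/\cos\theta$ for old $n$, and $\Theta_n'=|n|^2$ for new $n$. The initial phases are inherited from the previous stage for old $n$, and are zero for new $n$ or if $k=k_0$. After the change of units, the part of $\alpha(\theta_k)$ on $3\cT_{k+1}$ is exactly $\alpha(0)$ of the next stage. By \eqref{match} and symmetry, $Q(a):=[w|a|^2]$ is constant along the path.

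As initial data we take the combination of terminal modes with $\xi_p=U_p(\alpha_n(0),0)$ for $p=3^{k_0}n$, $n\in\cT_{k_0}$. We multiply it by a fixed smooth cutoff, so that $u_0\in C_c^\infty(\Omega)$ and the change in $H^1$ is negligible. Its potential energy is negligible, so $H(u_0)=E+o(1)$ as $k_0\to\infty$.

Fix a last stage $\bar k$, and put $e_R=0$ beyond it. In this subsection and the next we solve the equation with $F_\Gamma$, still written $F$. We take $\Gamma$ so large that the truncation is inactive for $|z|\le h_{\bar k}$. Let
\[\mathbb P=\prod_{k_0\le k\le\bar k}\ \prod_{0\le j<J_k}(\mathbb E_k\times\mathbb K_k).\]
This set is convex and compact in the uniform norm. Each point of $\mathbb P$ determines $\Omega$, $u_0$ and $u$.

The coefficients $\xi_p(t)$ are continuous on $\mathbb P$. Indeed, along a convergent sequence the solutions are bounded in $L^\infty_tH^1(\R^2)$ and equicontinuous as distributions. Any limit lies in $H_0^1$ of the limiting domain, as we see by composing with $\mathsf T_B$. It solves the limiting equation, so it is the unique solution.

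Let $a^j$ be the value of $a$ at the start of $I_j$, and let $a^J$ be its value at the end of the stage. Starting from $\lambda_0=0$, define $\lambda_j\in\R^4$ recursively by
\begin{equation}\label{lambda}
\alpha^j=(1+1_{\cT_k}\lambda_j\cdot w)\,\alpha(j\sigma),\qquad\Re[w\,\bar a^j(\alpha^{j+1}-\alpha^j)]=0.
\end{equation}
Call step $j$ \emph{admissible} if $|\lambda_i|+\|a^i-\alpha(i\sigma)\|\le\sigma^{1/3}$ for all $i\le j$. Note that
\begin{equation}\label{gram}
[ww^t1_{\cT_k}|\alpha(\theta)|^2]\ge D^{-C},\qquad\Re[w\bar\alpha\,\partial_\theta\alpha]=0.
\end{equation}
So at an admissible step, \eqref{lambda} determines $\lambda_{j+1}$, and $|\lambda_{j+1}-\lambda_j|\le D^C\sigma^{4/3}$. Put
\[c=\frac{i(\alpha^{j+1}-\alpha^j)}{\sigma E_k},\qquad m=a^j\bar c.\]
Then $c=iE_k^{-1}\partial_\theta\alpha(j\sigma)+O(D^C\sigma^{1/3})$ in $C^2$. For large $\gamma$, a direct computation with $\theta=j\sigma$ gives
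\[\|c_n\|_{C^2}\lesssim(Eh)^{-1/2},\qquad[|m-m^0|]\lesssim4^{-h},\qquad\Im[wm]=0.\]
Apply Proposition \ref{kick} to $m$ and the parameter $K$ of the room $R=R_{k,j}$. Define
\begin{equation}\label{feed}
e_R'=Ac\,(1-i\Lambda\cdot w)/K.
\end{equation}
Then $(e_R',K')\in\mathbb E_k\times\mathbb K_k$.

By induction on $j$, this pair is a continuous function on the closed subset of $\mathbb P$ where step $j$ is admissible. By Dugundji's theorem it extends continuously to $\mathbb P$, with values in the same convex set. Schauder's theorem gives a fixed point of the resulting map $\mathbb P\to\mathbb P$. We use this fixed point from now on.

At an admissible step we have $e_R=e_R'$ and $K=K'$. Hence $a^j\bar e_R=A\zeta$ and $|\Lambda|\le\sigma^2$. Define the model solution in the active room by
\[\tilde u=e^{-i9^k(1+\sqrt2)t}AV(\vartheta(t),y,s),\qquad\vartheta(t)=8\cdot9^kt\,(1,\sqrt2),\quad s=b_k(t-t_R).\]
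Its coefficients are those in \eqref{room} with $a=a^j$ and $q=0$.

\subsection{Stability Theory}
During stage $k$, let $v$ be the orthogonal projection of $u$ onto the modes that make up $\xi_p$, $p\in3^k\cN_k$.

\begin{proposition}\label{stab}
Every step is admissible. Uniformly in $\bar k$ and in $t\le T_{\bar k+1}$, as $k_0\to\infty$,
\begin{equation}\label{energy}
\|\nabla v\|_2^2=E+o(1),\qquad\|\nabla(u-v)\|_2=o(1).
\end{equation}
Moreover $\|v\|_\infty\lesssim\sqrt{Eh}$ during stage $k$.
\end{proposition}
\begin{proof}
We use a continuity argument. Suppose that up to time $t^*$ all steps that have begun are admissible and that, on each $I_j$,
\begin{equation}\label{boot}
\|a(t)-\alpha(j\sigma)\|+\|q(t)\|+\|u-\tilde u\|_{L^2(R)}\le\sigma^{1/3}.
\end{equation}
We show that these quantities and $|\lambda_j|$ are at most $D^C\sigma^{1/2}$, including at the start of the next interval. For large $\gamma$ this is a strict improvement. The improved bounds hold at $t=0$.

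\emph{Step 1: energy.} By \eqref{boot}, $\|\nabla v\|_2^2=c_0E_k+O(D^C\sigma^{1/3})$, and $\|v\|_\infty\lesssim\sqrt{Eh}$. Integrating by parts in each terminal gives $\int\nabla(u-v)\cdot\nabla\bar v=o(1)$, since the only boundary terms come from the windows. Now $\|\nabla u\|_2^2\le H(u_0)$ and \eqref{Ek} imply \eqref{energy}.

In particular Lemma \ref{cell} applies to $u-v$. It shows that $u$ and $F(u)$ have polynomial $L^2$ norms on the cells of each level $l$, in terms of $D_l$; note that $v=0$ there unless $|k-l|\le1$. Testing the equation against the quasimodes in \eqref{quasi}, we obtain
\begin{equation}\label{duh}
\xi_p(t)=e^{-itB_p}\xi_p(0)-i\int_0^te^{-i(t-t')B_p}f_p(t')\,dt'+\text{negligible}.
\end{equation}
For even $p_1$ we use the actual eigenvalue in the definition of $\xi_p$ and $f_p$.

\emph{Step 2: inactive terminals.} In a room that is not active, $b|t-t_R|\ge S/2$. By \eqref{room}, \eqref{decay} and \eqref{boot},
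\[|v|\le C\sqrt{Eh}\,\sqrt{\kappa/E}\,S^{-2}+D^C\sigma^{1/3}\]
there, with $C$ absolute. In a store, $|v|\lesssim\sqrt{Eh/D}+D^C\sigma^{1/3}$. We fix the absolute constant $S$ so that $4\pi|v|^2\le\frac18\kappa\log D$ in all these terminals. By \eqref{lip}, each of them has $\|F(u)\|_{L^2}\le D^{\kappa/4+C}$.

In level-$l$ units, let $\cE_l$ be the integral over $0\le t\le\min\{t^*,T_{l+2}\}$ of the $L^2$ norm of $F(u)$ on the inactive terminals of level $l$. There are at most $D_l^{3\gamma}$ such terminals. For $\kappa\gg\gamma$, the stages $l-1,l,l+1$ therefore contribute at most $\sigma_l^2$.

Before $T_{l-1}$ we have $v=0$ on level $l$, so $\|F(u)\|_{L^2}\lesssim\|u\|_{L^2}$ there. This period is empty unless $l\ge k_0+2$. The resolved modes of level $l$ are coupled only to levels $l-1,l,l+1$. These levels then have zero data and no active room. By \eqref{duh} and the last claim of Lemma \ref{cell},
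\[\cE_l\le C\sigma_l^2+CT(\cE_{l-1}+\cE_l+\cE_{l+1}),\]
where $C$ may depend on $E$ and $\kappa$. The sequence $\cE_l$ is bounded, $T$ is small, and $\sigma_{l-1}^2\le2\sigma_l^2$. Iteration gives
\begin{equation}\label{weak}
\cE_l\lesssim\sigma_l^2.
\end{equation}
In particular, the new modes of a stage have size $O(\sigma^2)$ when it begins.

\emph{Step 3: the active room.} By \eqref{boot}, $\|\nabla(v-\tilde u)\|_{L^2(R)}\le D^C\sigma^{1/3}$. So \eqref{lip} applies to $u-\tilde u$. With Proposition \ref{kick}(1), it gives
\begin{equation}\label{force}
\|F(u)-F(\tilde u)\|_{L^2(R)}\le D^Cb_k\sigma\|u-\tilde u\|_{L^2(R)},\qquad\int_{I_j}\|F(u)\|_{L^2(R)}\,dt\le D^C\sigma.
\end{equation}
In \eqref{duh}, the force $f=f_{R,p}$ contributes
\[-if\,e^{ib\beta(t-t_R)}e_{R,p},\qquad-if\,e^{ib\beta(t+t_R)}\bar e_{R,p},\qquad-if\,(1-U_pU_p^*)\delta_R\]
to the derivatives of $a_p$, $a_p^-$ and $(1-U_pU_p^*)\xi_p$, respectively. Here $\delta_R$ is the coordinate vector of $R$.

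The contributions of different rooms to $a_p^-$ are almost orthogonal: by \eqref{decay}, their inner products decay like the inverse square of the number of steps between them. For the third component we use that the $\delta_R$ are orthonormal. Each $p$ is used in at most two stages. So \eqref{weak} and \eqref{force} give
\[\|q(t)\|\le D^C\sigma\sqrt J\le D^C\sigma^{1/2},\qquad\|a(t)-a^j\|\le D^C\sigma.\]
The other resolved modes of $R$ are not coupled to any other terminal, so they have total size at most $D^C\sigma$. The unresolved part is $O(J^{-2})$. By \eqref{room},
\begin{equation}\label{close}
\|u-\tilde u\|_{L^2(R)}\le D^C\sigma^{1/2}.
\end{equation}

\emph{Step 4: one complete interval.} By \eqref{weak}, \eqref{force} and \eqref{close}, we may compute $a^{j+1}-a^j$ from $F(\tilde u)$ alone, with an error $D^C\sigma^{3/2}$. The $n$th component of this force is $\int F(AV)\bar\psi_n\,\frac4{\pi^2}dy$, evaluated at $(\vartheta(t),s)$. As a function of $(\vartheta,s)$ it has polynomially bounded derivatives of each fixed order.

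Expand it in a Fourier series in $\vartheta$. Since $|l_1+\sqrt2l_2|\gtrsim1/|l|$ for $l\in\Z^2\setminus\{0\}$, integration by parts in $t$ shows that the nonconstant terms contribute $9^{-k}$ times a polynomial quantity. By \eqref{AK} and \eqref{feed}, the constant term contributes
\[-i\,e_RK'\sigma E_k/A=(\alpha^{j+1}-\alpha^j)(1-i\Lambda\cdot w).\]
Consequently
\begin{equation}\label{step}
a^{j+1}-a^j=\alpha^{j+1}-\alpha^j+O(D^C\sigma^{3/2}).
\end{equation}

\emph{Step 5: summation.} Summing \eqref{step} gives
\[a^j-\alpha^j=a^0-\alpha^0+O(D^C\sigma^{1/2}).\]
On new modes, $a^0-\alpha^0=O(\sigma^2)$ and $\alpha^j=\alpha(j\sigma)$. Only new modes are passed to the next stage. So every stage starts with an error $O(D^C\sigma^{1/2})$, where $C$ does not grow from stage to stage. Hence $\|a^j-\alpha^j\|\le D^C\sigma^{1/2}$.

By \eqref{lambda} and \eqref{step}, $Q(a^{j+1})-Q(a^j)=O(D^C\sigma^{3/2})$. Since $Q$ is constant along $\alpha$,
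\[O(D^C\sigma^{1/2})=Q(\alpha^j)-Q(\alpha(j\sigma))=2[ww^t1_{\cT_k}|\alpha(j\sigma)|^2]\lambda_j+O(D^C|\lambda_j|^2).\]
We already know that $|\lambda_j|\le2\sigma^{1/3}$. By \eqref{gram}, $|\lambda_j|\le D^C\sigma^{1/2}$. Thus the next step is admissible, and the argument for \eqref{close} applies at its initial time. This closes the continuity argument.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $k_0$ so large that the second quantity in \eqref{energy} is below $\ep_0$, and all errors are small in terms of $\eta$. Let $\bar k\to\infty$, with $\Gamma\to\infty$. Along a subsequence every parameter $e_R$ converges. This determines a limiting domain $\Omega$, which is of the kind given by Proposition \ref{design}, and limiting data $u_0\in C_c^\infty(\Omega)$. Assertion (1) holds.

On each $[0,T_k]$ the approximating solutions are uniformly tame. By the proof of Lemma \ref{uniq}, their nonlinear terms are bounded in $L^\infty_tL^2_x$. Along a further subsequence they converge weakly in $H^1(\R^2)$ at each time, and strongly in $L^2_{\mathrm{loc}}$. The limit $u$ lies in $L^\infty([0,T);H_0^1(\Omega))$ and solves \eqref{NLS}. The finite-dimensional projections $v$ converge, so \eqref{energy} persists. In particular $u$ is tame on each $[0,T_k]$.

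By Lemma \ref{uniq}, $u$ agrees with the maximal regular solution. By Lemma \ref{reg}, that solution exists on all of $[0,T)$. Lemma \ref{uniq} also gives uniqueness among strong solutions. This proves (2).

During stage $k$, $v$ is supported on terminals of levels $k-1,k,k+1$, and these shrink to $0$. By \eqref{energy},
\[\|\nabla u\|_{L^2(\operatorname{supp}v)}\ge\|\nabla v\|_2-\|\nabla(u-v)\|_2\ge\sqrt{E-\eta},\]
where we may assume $\eta<E$. This proves (3). It follows that $u(t)$ has no limit in $H^1$ as $t\uparrow T$. By the continuation criterion of Section \ref{wp}, $u$ is then unbounded.

Finally, a regular solution with $H\le\ep_0^2$ is tame with $v=0$. Lemma \ref{reg}, in which $\ep_0$ may be taken absolute, shows that it is global. \qed

\begin{thebibliography}{99}
\bibitem{AT} S. Adachi and K. Tanaka, \emph{Trudinger type inequalities in $\R^N$ and their best exponents}, Proc. Amer. Math. Soc. 128 (2000), 2051--2057.
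\bibitem{Anton} R. Anton, \emph{Strichartz inequalities for Lipschitz metrics on manifolds and nonlinear Schr\"odinger equation on domains}, Bull. Soc. Math. France 136 (2008), 27--65.
\bibitem{Azzam} A. A. Azzam, \emph{Scattering for the two dimensional NLS with (full) exponential nonlinearity}, arXiv:1511.03386.
\bibitem{BIP} H. Bahouri, S. Ibrahim and G. Perelman, \emph{Scattering for the critical 2-D NLS with exponential growth}, Differential Integral Equations 27 (2014), 233--268.
\bibitem{BK} J. Behrndt and A. Khrabustovskyi, \emph{Construction of self-adjoint differential operators with prescribed spectral properties}, arXiv:1911.04781.
\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.
\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, arXiv:2609.23685.
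\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.
\bibitem{CIMM} J. Colliander, S. Ibrahim, M. Majdoub and N. Masmoudi, \emph{Energy critical NLS in two space dimensions}, J. Hyperbolic Differ. Equ. 6 (2009), 549--575.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.
\bibitem{Feynman} R. P. Feynman, \emph{Quantum mechanical computers}, Found. Phys. 16 (1986), 507--531.
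\bibitem{IMMN} S. Ibrahim, M. Majdoub, N. Masmoudi and K. Nakanishi, \emph{Scattering for the two-dimensional NLS with exponential nonlinearity}, Nonlinearity 25 (2012), 1843--1849.
\bibitem{LS} F. G. Longmou-Moffo and M. Sy, \emph{NLS with exponential nonlinearity on compact surfaces}, arXiv:2602.12163.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022), 247--413.
\bibitem{Struwe} M. Struwe, \emph{The critical nonlinear wave equation in two space dimensions}, J. Eur. Math. Soc. 15 (2013), 1805--1823.
\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.
\end{thebibliography}
\end{document}
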